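\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[left=3cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Closed--form bounds on electroweak vacuum decay\\ in the Higgs--Dilaton theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound analytically the exponent $B$ of the electroweak (EW) vacuum decay rate in the Higgs--Dilaton theory. The sharp Sobolev and logarithmic Sobolev inequalities yield a lower bound on the action of every $O(4)$--symmetric bounce, valid to all orders in gravity and in the non--minimal couplings. We also prove that a bounce exists and obeys an upper bound of the same form. For logarithmic running and large Higgs--curvature coupling $\xi_h$, the two bounds fix $B$ within $12\%$ throughout the range below the inflationary plateau, and they merge in both limits of that range. Once the instability scale exceeds $M_P/\xi_h$, the action grows as $\xi_h^4$. We further show that $B$ is monotonic in the non--minimal couplings, and we bound the effect of a whole tower of Planck--suppressed terms in the potential.
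\end{abstract}

\section{Introduction}

For the measured Higgs and top masses, the Higgs self--coupling $\lambda$ of the Standard Model (SM) probably turns negative at some large field value $h_*$ \cite{Buttazzo}. The EW vacuum then decays at a rate $\Gamma=Ae^{-B}$, where $B$ is the euclidean action of the bounce \cite{Coleman,CdL}. The bounce probes high scales, so $B$ depends on how the Higgs field couples to gravity. This matters in the Higgs--Dilaton theory \cite{HD1,HD2}, a scale--invariant model in which inflation requires a Higgs--curvature coupling $\xi_h\sim10^3-10^6$ and a small dilaton--curvature coupling $\xi_\chi$.

Shkerin \cite{Shkerin} computed $B$ in this theory numerically, for three values of the top mass, and found it to be well above its SM value. He argued qualitatively that $B$ grows with $\xi_h$ and falls with $\xi_\chi$, and that Planck--suppressed operators are harmless if $\xi_h\xi_\chi\gg1$. The SM with a non--minimal coupling and no dilaton has been studied both numerically \cite{Rajantie,Czerwinska,Branchina} and analytically. The analytical results are expansions around the Fubini instanton \cite{Fubini}, to first order \cite{Isidori,Salvio,Gialamas} or second order \cite{Esp20} in the breaking of scale invariance. They come without a bound on the remainder, and they do not apply when the bounce exceeds the scale $M_P/\xi_h$. The non--perturbative lower bound of Ref.~\cite{Sato} is a flat--space result and does not see the non--minimal couplings.

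In this paper we obtain $B$ without such an expansion. If $\lambda$ is a convex, non--increasing function of the logarithm of the field, our main result reads
\be\label{Main}
B\geqslant\inf_{\mu:\,\lambda(\mu)<0}\frac{8\pi^2}{3|\lambda(\mu)|}\left(1+c\,\frac{\mu^2}{\Lambda^2}\right)^2,\qquad
c=\frac{\sqrt6\,e}{16}\,,\qquad \Lambda^2=\frac{6(1+6\xi_\chi)}{(1+6\xi_h)^2}M_P^2\,.
\ee
It holds for $\xi_h\geqslant\max(\xi_\chi,1/6)$, with the full gravitational back--reaction. A general $\lambda$ may be replaced by any minorant of this type. The constant $c$ is the best possible. A companion upper bound shows that (\ref{Main}) is accurate to about $1\%$ for a standard fit to the SM running.

As in \cite{Shkerin}, we work with the Renormalization Group (RG) improved Lagrangian, and $B$ denotes the least action of an $O(4)$--symmetric bounce. We do not compute the prefactor $A$.

Section 2 recalls the model. In Section 3 we reduce the problem to one field, derive the two bounds and evaluate them for logarithmic running. Section 4 deals with Planck--suppressed operators, the choice of normalization point and the life--time. Section 5 concludes. An auxiliary existence proof is placed in the Appendix.

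\section{Review of the Higgs--Dilaton model}

The relevant fields are the Higgs field $h$ in the unitary gauge, the dilaton $\chi$ and the metric. Following \cite{Shkerin}, we drop the tiny terms responsible for the EW scale and the cosmological constant. The euclidean Lagrangian is then
\be
\frac{\mathcal L_E}{\sqrt g}=-\frac F2R+\frac12(\partial h)^2+\frac12(\partial\chi)^2+\frac\lambda4h^4\,,\qquad F=\xi_\chi\chi^2+\xi_hh^2\,,
\ee
with $\xi_h,\xi_\chi>0$. The false vacuum is flat space with $h=0$ and $\chi=M_P/\sqrt{\xi_\chi}$, where $M_P$ is the reduced Planck mass. We set $M_P=1$ and restore it in the final formulas.

In the Einstein frame, $\tilde g_{\mu\nu}=Fg_{\mu\nu}$, the scalars are minimally coupled. Their field--space metric and potential are
\be\label{Eframe}
d\ell^2=\frac{dh^2+d\chi^2}{F}+\frac32\frac{dF^2}{F^2}\,,\qquad V=\frac\lambda4H^4\,,\qquad H\equiv\frac h{\sqrt F}\,.
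\ee
In the polar variables of Ref.~\cite{HD1},
\be
e^{2\rho}=(1+6\xi_\chi)\chi^2+(1+6\xi_h)h^2\,,\qquad \tan\theta=\sqrt{\frac{1+6\xi_h}{1+6\xi_\chi}}\,\frac h\chi\,,
\ee
the metric $d\ell^2$ is diagonal, and neither it nor $V$ depends on $\rho$. As $\theta$ runs from $0$ to $\pi/2$, the scale--invariant field $H$ runs from $0$ to $\xi_h^{-1/2}$.

\section{Bounce in the Higgs--Dilaton model}

\subsection{Equations of motion and boundary conditions}

We take $d\tilde s^2=dr^2+a^2(r)d\Omega_3^2$, and a dot stands for $d/dr$. The flux of the shift current of $\rho$ is independent of $r$ and vanishes at a regular center. Hence $\rho$ keeps its vacuum value \cite{Shkerin}. Define
\be
\zeta=\frac{\xi_h-\xi_\chi}{1+6\xi_\chi}\,,\qquad 1+6\zeta=\frac{1+6\xi_h}{1+6\xi_\chi}\,.
\ee
At constant $\rho$ we have $\chi\,d\chi=-(1+6\zeta)h\,dh$ and $F=1+\zeta h^2=(1-\zeta H^2)^{-1}$. Also $dh/dH=F^{3/2}$ and $\xi_\chi\chi^2=F(1-\xi_hH^2)$. Thus $d\ell^2=Z\,dH^2$, with
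\be\label{Z}
Z=F^2\left[1+6\zeta^2H^2+\frac{(1+6\zeta)^2\xi_\chi H^2}{1-\xi_hH^2}\right]=\frac{1+6\xi_h\zeta H^2}{(1-\zeta H^2)(1-\xi_hH^2)}\,,
\ee
where we used $(1+6\zeta)\xi_\chi=\xi_h-\zeta$.

Suppose that $\xi_h\geqslant\max(\xi_\chi,1/6)$. Then $0\leqslant\zeta<\xi_h$, and all terms in the Taylor series of $Z$ are non--negative. Keeping some of them gives $Z\geqslant1+(6\xi_h\zeta+\zeta+\xi_h)H^2+\xi_h^2H^4$. Since $\Lambda^{-2}=6\xi_h\zeta+\zeta+\xi_h+1/6$, it follows that
\be\label{Zbounds}
Z-\frac{H^2}6\geqslant\left(1-\frac{H^2}6\right)^2+\frac{H^2}{\Lambda^2}\,,\qquad Z\leqslant\frac{1+H^2/\Lambda^2}{(1-\xi_hH^2)^2}\,.
\ee
These are the only properties of $Z$ that enter the bounds.

With the boundary term included and the false vacuum subtracted, the action is $\int L\,dr$, where \cite{Esp20}
\be\label{L}
L=2\pi^2\left[a^3(K+V)-3a(\dot a-1)^2\right],\qquad K=\tfrac12Z\dot H^2\,.
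\ee
Let $\phi$ be the canonical field, $d\phi=\sqrt Z\,dH$, and let $E=K-V$. The equations of motion and the resulting energy balance are
\be\label{EoM}
\ddot\phi+\frac{3\dot a}a\dot\phi=\frac{dV}{d\phi}\,,\qquad \dot a^2=Y^2(a,E)\equiv1+\frac{a^2E}3\,,\qquad \dot E=-\frac{6K\dot a}a\,.
\ee
By a bounce we mean a solution with $a(0)=\dot H(0)=0$ and $\dot H<0$ for $r>0$, such that $H\to0$, $\dot a\to1$ and $a^4E\to0$ at infinity. Integrating (\ref{EoM}) inwards from infinity shows that $E>0$ and $\dot a=Y>1$ for all $r>0$.

\subsection{Running couplings}

Scale--invariant regularization admits two natural normalization points \cite{HD2,Shkerin}. In terms of $H$ they are
\be
\hat\mu_I=\frac{y_t}{\sqrt2}H\,,\qquad \hat\mu_{II}=\frac{y_t}{\sqrt2}\frac H{\sqrt{1-\xi_hH^2}}\,.
\ee
We write $\lambda(H)$ for the running coupling at either point, so that $V=\lambda(H)H^4/4$. In prescription $I$ this is the SM potential itself, and the non--minimal couplings enter through $Z$ alone. As in \cite{Shkerin}, their running is neglected.

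We assume that $V$ increases for small $H>0$. We also assume that it is a $C^2$ function of $\phi$ when continued by reflection at $\theta=0$ and $\theta=\pi/2$. In prescription $II$ this can be arranged by freezing the running above an arbitrarily high scale.

\subsection{Action in field space}

We use Espinosa's tunneling potential \cite{Esp18a,Esp18b}, which equals $-E$, but we take $E$ as the independent variable. A \emph{path} is a non--decreasing, absolutely continuous function $H(E)$ on an interval $[0,E_0]$, with $H(0)=0$, such that $K\equiv E+V(H)$ is positive for $0<E<E_0$ and vanishes at $E_0$. Its action is
\be\label{S}
S=\int_0^{E_0}f(u,E)\,dE\,,\qquad u=3\sqrt{2ZK}\,\frac{dH}{dE}\,,
\ee
where
\be\label{f}
f=\frac{2\pi^2}3\frac{u^4}{x(1+x)^2}\,,\qquad x=\sqrt{1-\frac{u^2E}3}\,,
\ee
and $f=\infty$ if $u^2E\geqslant3$. This is the functional of Ref.~\cite{Esp18b}. Because $4x\leqslant(1+x)^2\leqslant4$,
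\be\label{fbounds}
\frac{\pi^2u^4}6\leqslant f\leqslant\frac{\pi^2u^4}{6(1-u^2E/3)}\,.
\ee

To relate $S$ to the euclidean action, introduce
\be
Q(a,E)=6\int_0^ay\,[Y(y,E)-1]\,dy\,,\qquad I=\frac{\partial Q}{\partial E}=\int_0^a\frac{y^3dy}{Y(y,E)}=\frac{3(Y-1)^2(Y+2)}{E^2}\,.
\ee
Note that $0\leqslant Q\leqslant a^4E/4$. The function $a/Y$ increases with $a$, so $ua^3/3-I$ has its maximum at $a/Y=u$, where $Y=1/x$. Evaluating it there gives
\be\label{Legendre}
f(u,E)=2\pi^2\sup_{a\geqslant0}\left[\frac{ua^3}3-I(a,E)\right].
\ee

Now take the profile $H(r)$ of a bounce, with its own functions $K(r)$, $E(r)$ and $u=6K/|\dot E|$. Combine it with an \emph{arbitrary} radius $a(r)\geqslant0$. Using $V=K-E$ and $a^3E=3a(Y^2-1)$, we complete the square in (\ref{L}):
\be\label{Identity}
\frac L{2\pi^2}=|\dot E|\left[\frac{ua^3}3-I(a,E)\right]-\frac{dQ}{dr}-3a\,[\dot a-Y(a,E)]^2\,.
\ee
On the true geometry, (\ref{EoM}) gives $\dot a=Y$ and $u=a/Y$, and $Q$ vanishes at both ends. The bounce action therefore equals the action $S$ of the path traced by the bounce.

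Conversely, if some path has finite action, the minimum of $S$ is attained by a bounce. This was expected in \cite{Esp18b} but not proved there in the presence of gravity, so we prove it for our setting in the Appendix. Thus\footnote{Solutions with turning points do not lower $B$. By (\ref{Identity}) their action is $\int f|\dot E|dr$, and their last monotonic stretch is by itself a path.}
\be\label{Min}
B=\min_{\text{paths}}S\,,
\ee
with $B=\infty$ if there is no bounce.

\medskip
\textbf{Dependence on the couplings.} For a fixed path, $S$ decreases when $Z$ or $V$ is lowered. In the latter case one stops at the first zero of $K$. Comparisons of this kind were used in \cite{Esp20b}. From (\ref{Z}),
\be
\frac{\partial\ln Z}{\partial\zeta}=\frac{6\xi_hH^2}{1+6\xi_h\zeta H^2}+\frac{H^2}{1-\zeta H^2}\,,\qquad
\frac{\partial\ln Z}{\partial\xi_h}\bigg|_\zeta=\frac{(1+6\zeta)H^2}{(1+6\xi_h\zeta H^2)(1-\xi_hH^2)}\,.
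\ee
Both are positive for all $\xi_h,\xi_\chi>0$. Moreover, $\zeta$ increases with $\xi_h$ and decreases with $\xi_\chi$, while the range of $H$ shrinks as $\xi_h$ grows. Hence, whatever the function $\lambda$, the exponent $B$ is non--increasing in $\xi_\chi$ in both prescriptions and non--decreasing in $\xi_h$ in prescription $I$. This establishes the trends found in \cite{Shkerin}, except for the $\xi_h$ dependence in prescription $II$.

\subsection{Decay rate}

From now on $\xi_h\geqslant\max(\xi_\chi,1/6)$. We need two sharp inequalities for functions on $\mathbb R^4$ that vanish at infinity. They are the Sobolev inequality \cite{Aubin,Talenti},
\be\label{Sob}
\int|\nabla\psi|^2\geqslant C_S\left(\int\psi^4\right)^{1/2},\qquad C_S=\frac{8\pi}{\sqrt6}\,,
\ee
and the logarithmic Sobolev inequality \cite{Gross,Weissler},
\be\label{LogSob}
\int\psi^2\ln\psi^2\leqslant2\ln\left(\frac1{2\pi e}\int|\nabla\psi|^2\right)\qquad\text{if }\int\psi^2=1\,.
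\ee
The Fubini profile saturates the first, and the Gaussian saturates the second.

\medskip
\textbf{Lower bound.} \emph{Let $\hat\lambda(H)$ be a convex, non--increasing function of $\ln H$, defined for all $H>0$, and let $C\geqslant0$. If}
\be\label{Minorant}
\lambda(H)\geqslant\hat\lambda(H)-C\,\frac{H^2}{M_P^2}\qquad\text{for }0<H<\frac{M_P}{\sqrt{\xi_h}}\,,
\ee
\emph{then the action of every bounce is at least}
\be\label{Lower}
\BB=\frac{8\pi^2}3\inf_\mu\frac{(1+c\mu^2/\Lambda^2)^2}{-\hat\lambda(\mu)+4cC\mu^2/M_P^2}\,,
\ee
\emph{where the infimum runs over all $\mu>0$ for which the denominator is positive.}

\medskip
Eq.~(\ref{Main}) is the case $C=0$. The idea of the proof is to move the bounce profile to a trial geometry in which both inequalities apply. By (\ref{Identity}), this can only lower the action.

\emph{Trial geometry.} Let $H(r)$ be a bounce with action $B$. Continue it by the constant $H(0)$ to $r<0$, where (\ref{Identity}) holds with its first term absent. For any real $r_0$ define, on $r\geqslant r_0$,
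\be\label{Trial}
\Omega=e^{-H^2/12}\,,\qquad\varrho=\int_{r_0}^r\frac{dr}\Omega\,,\qquad a=\Omega\varrho\,.
\ee
Then $a(r_0)=0$ and $\dot a-1=-aH\dot H/6\geqslant0$. Writing $d\nu=2\pi^2a^3dr$, we find from (\ref{L}) that the action of this configuration is $T/2+U$, where
\be
T=\int\left(Z-\frac{H^2}6\right)\dot H^2d\nu\,,\qquad U=\int V\,d\nu\,.
\ee
Integrate (\ref{Identity}) from $r_0$, and use (\ref{Legendre}), $Q\geqslant0$ and $Q(r_0)=0$. The result is
\be\label{Step1}
\tfrac12T+U\leqslant B\qquad\text{for every }r_0\,.
\ee
Both integrands are positive at large $r$, so $T$ and $U$ are finite. Since $a(r)$ depends monotonically on $r_0$, the quantity $T$ is continuous in $r_0$. It tends to $0$ as $r_0\to\infty$ and to $\infty$ as $r_0\to-\infty$.

\emph{Kinetic term.} Put $N=\int H^4d\nu$ and $T_2=\int H^2\dot H^2d\nu$. The trial metric is $\Omega^2$ times a flat metric with radial coordinate $\varrho$. Applying (\ref{Sob}) to $\psi=\Omega H$ in that flat metric gives
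\be
\int\left(1-\frac{H^2}6\right)^2\dot H^2d\nu\geqslant C_S\sqrt N\,.
\ee
Define a scale $\mu$ by $T_2=\frac{\pi e}2\sqrt N\mu^2=c\,C_S\sqrt N\mu^2$. The first inequality in (\ref{Zbounds}) now yields
\be\label{Step2}
T\geqslant C_S\sqrt N\left(1+c\,\frac{\mu^2}{\Lambda^2}\right).
\ee

\emph{Potential term.} Introduce the volume radius $v$ by $v^4/4=\int_{r_0}^ra^3dr$. From $\dot a\geqslant1$ we get $v\leqslant a$, and hence $\dot v=a^3/v^3\geqslant1$. Regard a function of $r$ as a radial function on $\mathbb R^4$ with radius $v$. This preserves its integral and does not increase its gradient. Consequently (\ref{Sob}) and (\ref{LogSob}) hold for radial functions in the trial geometry itself.

Denote by $\langle\cdot\rangle$ the average with the measure $H^4d\nu/N$. Eq.~(\ref{LogSob}) with $\psi=H^2/\sqrt N$, and Eq.~(\ref{Sob}) with $\psi=H^2$, give respectively
\be\label{Moments}
\langle\ln H\rangle\leqslant\ln\mu\,,\qquad\langle H^2\rangle\leqslant\langle H^4\rangle^{1/2}\leqslant4c\mu^2\,.
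\ee
By convexity and monotonicity, $\hat\lambda(H)\geqslant\hat\lambda(\mu)-b\ln(H/\mu)$ for some $b\geqslant0$. Therefore $\langle\hat\lambda\rangle\geqslant\hat\lambda(\mu)$. Using in turn (\ref{Minorant}) with (\ref{Moments}), the definition (\ref{Lower}), and (\ref{Step2}), we obtain
\be\label{Step3}
-U\leqslant\frac N4\left[-\hat\lambda(\mu)+4cC\mu^2\right]\leqslant\frac{2\pi^2N}{3\BB}\left(1+c\,\frac{\mu^2}{\Lambda^2}\right)^2\leqslant\frac{T^2}{16\BB}\,.
\ee

Finally, choose $r_0$ so that $T=4\BB$. Then (\ref{Step1}) and (\ref{Step3}) give $B\geqslant2\BB-\BB=\BB$, as claimed. If $\BB=\infty$, letting $T\to\infty$ shows that no bounce exists.

\medskip
\textbf{Upper bound.} Consider the flat--space profiles $H=H_1(1+r^2)^{-p}$ with $p\geqslant1$. For them we use the flat measure in $N$, $T_2$ and $\langle\cdot\rangle$, and define $\mu$ by $\ln\mu=\langle\ln H\rangle$. Elementary integrals give
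\be
N=\frac{\pi^2H_1^4}{n_p^2}\,,\qquad\int|\nabla H|^2=\frac{4\pi^2pH_1^2}{4p^2-1}\,,\qquad T_2=\frac{2\pi^2pH_1^4}{16p^2-1}\,,\qquad\ln\frac{H_1}\mu=\frac p{4p-1}+\frac p{4p-2}\,,
\ee
with $n_p^2=(4p-1)(4p-2)$. Hence $\int(1+H^2/\Lambda^2)|\nabla H|^2=C_S\sqrt N(\alpha_p+\gamma_p\mu^2/\Lambda^2)$, where
\be
\alpha_p=\frac{\sqrt6\,p\,n_p}{2(4p^2-1)}\,,\qquad\gamma_p=\frac{\sqrt6\,p\,n_p}{4(16p^2-1)}\frac{H_1^2}{\mu^2}\,.
\ee
In particular,
\be\label{Values}
(\alpha_1,\gamma_1)=\left(1,\tfrac{e^{5/3}}{10}\right),\qquad(\alpha_2,\gamma_2)=\left(\sqrt{\tfrac{28}{25}},\,0.4345\ldots\right),\qquad(\alpha_\infty,\gamma_\infty)=\left(\tfrac{\sqrt6}2,\,c\right),
\ee
to be compared with $c=0.4161\ldots$ The average coupling is
\be
\langle\lambda\rangle_p=n_p^2\int_0^1y^{4p-3}(1-y)\,\lambda(H_1y^p)\,dy\,.
\ee

\emph{Suppose that $q\equiv\xi_hH_1^2/M_P^2<1$, that $\langle\lambda\rangle_p<0$, and that $dV/dH$ changes sign once on $(0,H_1]$ and is negative at $H_1$. Put}
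\be\label{Bp}
B_p=\frac{8\pi^2(\alpha_p+\gamma_p\mu^2/\Lambda^2)^2}{3|\langle\lambda\rangle_p|(1-q)^4}\,,\qquad\delta^2=\frac{2B_p|V(H_1)|}{3\pi^2M_P^4}\,.
\ee
\emph{If $\delta<1$, a bounce exists and}
\be\label{Upper}
B\leqslant\frac{B_p}{1-\delta}\,.
\ee

To prove this, let $\tilde V$ equal $V$ up to $H_1$ and level off to a constant just above $H_1$. We can arrange that $\tilde V\geqslant V$ until the constant is reached, and that $\min\tilde V\geqslant V(H_1)-\epsilon$.

We use the zero--mass existence theorem of Berestycki and Lions \cite{BL}, which extends Ref.~\cite{CGM}. It applies to a $C^1$ potential that vanishes at $\phi=0$, is non--decreasing near $0$, is negative somewhere and is constant at large $\phi$. It states that $\int|\nabla\phi|^2$ attains its minimum at fixed $\int\tilde V<0$ on a positive, radial, decreasing function, which after a dilatation solves the flat--space field equation. The action of this solution is
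\be
S_0=\frac14\int|\nabla\phi|^2=\min_\phi\frac{\left(\int|\nabla\phi|^2\right)^2}{16\left|\int\tilde V\right|}\leqslant B_p\,,
\ee
where the minimum is over fields with $\int\tilde V<0$. In the last step we inserted the trial profile and used the second inequality in (\ref{Zbounds}).

This solution starts below the flat part of $\tilde V$ and satisfies $\dot E=-3\dot\phi^2/r$. It therefore defines a path for $\tilde V$ with $u=r$ and $S_0=\frac{\pi^2}6\int r^4dE$. Since $r$ decreases as $E$ grows, $r^4E\leqslant6S_0/\pi^2$. Together with $E\leqslant|V(H_1)|+\epsilon$, this gives $u^2E/3\leqslant\delta+O(\epsilon)$. By (\ref{fbounds}), the action of the path, with gravity included, is at most $B_p/(1-\delta)+O(\epsilon)$. Replacing $\tilde V$ by $V$ lowers it further. Eq.~(\ref{Upper}) now follows from (\ref{Min}) as $\epsilon\to0$.

As a check, take $p=1$, $\xi_\chi\to0$ and a Fubini profile of size $R$, for which $H_1^2=8/(|\lambda|R^2)$. The term of first order in $\mu^2/\Lambda^2$ in (\ref{Bp}) is $32\pi^2(1+6\xi_h)^2/(45\lambda^2R^2M_P^2)$. This is the known perturbative correction \cite{Salvio,Gialamas}.

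\subsection{Logarithmic running and the Higgs--inflation scale}

Let $\lambda(H)=-b\ln(H/h_*)$ with $b>0$. Then $\langle\lambda\rangle_p=\lambda(\mu)$ for every $p$. Setting $c\mu^2/\Lambda^2=1/(2w)$, the stationarity condition in (\ref{Main}) becomes $\ln(\mu/h_*)=1/4+w/2$. Its solution is given by the Lambert function $W$:
\be\label{Lambert}
\BB=\frac{8\pi^2}{3b}\,\frac{1+2w}{w^2}\,,\qquad w=W\!\left(\frac{\Lambda^2}{2\sqrt e\,c\,h_*^2}\right).
\ee

We use the same $\mu$ in the upper bound. Because $\ln(H_1/\mu)\leqslant5/6$ and $\ln(\mu/h_*)\geqslant1/4$, we have $|\lambda(H_1)/\lambda(\mu)|\leqslant13/3$. Eq.~(\ref{Bp}) then gives $\delta=O(q/\xi_h+q^2)$, uniformly in $b$ and $h_*$. For $\xi_\chi\lesssim1$, the parameter $q$ is small whenever $\xi_h\gg1$ and $h_*\ll M_P/\sqrt{\xi_h}$, that is, when the instability sets in below the inflationary plateau. Choosing $p=2$ and noting that $\gamma_2<c\,\alpha_2$, we arrive at
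\be\label{Bracket}
\BB\leqslant B\leqslant\frac{28}{25}\,\BB\,\left[1+O(q)\right]\qquad\text{for all }h_*/\Lambda\,.
\ee
Adjusting $p$ narrows this interval, as Table~\ref{T1} shows.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$h_*/\Lambda$ & $10^{-4}$ & $10^{-3}$ & $10^{-2}$ & $10^{-1}$ & $1$ & $10$\\\hline
$b\,\BB$ & $3.54$ & $4.96$ & $8.11$ & $19.4$ & $239$ & $5.10\cdot10^5$\\
$p$ & $1$ & $1$ & $1$ & $1$ & $2$ & $\infty$\\
$B/\BB\leqslant$ & $1.018$ & $1.024$ & $1.037$ & $1.077$ & $1.105$ & $1.007$
\end{tabular}
\caption{Values of the closed formulas (\ref{Lambert}) and (\ref{Upper}) in the limit $q\to0$.}
\label{T1}
\end{table}

The bounds merge at both ends. For $h_*/\Lambda\to0$ and $q\to0$ we have $w\to\infty$, and the choice $p=1$ gives $B/\BB\to1$. Here $B$ grows only logarithmically with $\xi_h$.

For $h_*/\Lambda\to\infty$ and $q\to0$ we have $w\to0$, and $\limsup B/\BB\leqslant(\gamma_p/c)^2$ for every $p$. By (\ref{Values}), again $B/\BB\to1$. Hence $c$ cannot be increased in (\ref{Main}), and
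\be\label{Gauss}
B\simeq\frac{\pi^2e^3}{4b}\frac{h_*^4}{\Lambda^4}\simeq\frac{9\pi^2e^3}{b\,(1+6\xi_\chi)^2}\left(\frac{\xi_hh_*}{M_P}\right)^4,\qquad\frac{M_P}{\xi_h}\ll h_*\ll\frac{M_P}{\sqrt{\xi_h}}\,.
\ee
This law has a simple origin. For $H\gg\Lambda$ the canonical field is $\phi\simeq H^2/(2\Lambda)$, and $V\simeq-\frac b2\Lambda^2\phi^2\ln(\phi/\phi_*)$ with $\phi_*=h_*^2/(2\Lambda)$. Such a potential is known to have an exact Gaussian bounce \cite{Camargo,Aravind}. Here it reads $\phi=e^{3/2}\phi_*\exp(-b\Lambda^2r^2/4)$, and its action reproduces (\ref{Gauss}).

In the numerical scan of Ref.~\cite{Shkerin} the bounce always stayed below $M_P/\xi_h$, the scale at which threshold corrections associated with Higgs inflation appear \cite{Edge}. This property is not general. Every bounce has $V(H(0))=-E_0<0$, and therefore $H(0)>h_*$. For $\xi_h=10^6$ one has $\Lambda\simeq10^{12}$ GeV, so the crossover described by (\ref{Lambert}) can fall inside the inflationary range of couplings. Threshold corrections to the potential, if present, should then be included in $\lambda(H)$, and (\ref{Lower}) continues to apply.

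\section{Discussion}

We begin with higher--dimensional operators. Scale--invariant terms $h^4(h^2/F)^n$, suppressed by the effective Planck mass, change the self--coupling by $\delta\lambda=\sum_{n\geqslant1}c_n(H/M_P)^{2n}$. Suppose that $|c_n|\leqslant\bar c$ and $\xi_h>1$. Since $H^2<M_P^2/\xi_h$, the whole tower obeys (\ref{Minorant}) with $C=\bar c\,\xi_h/(\xi_h-1)$, whatever the signs. Let $\BB_0$ be the bound without these terms. Using $4y\leqslant(1+y)^2$ with $y=c\mu^2/\Lambda^2$ in (\ref{Lower}), we find
\be\label{UV}
\frac{8\pi^2}{3B}\leqslant\frac{8\pi^2}{3\BB_0}+\frac{6C(1+6\xi_\chi)}{(1+6\xi_h)^2}\,.
\ee
Thus the tower raises the effective value of $|\lambda|$ by at most about $C/(6\xi_h^2)$. The estimate covers all bounces, including any new ones that the operators create at large field values. When $\BB_0$ is of order $8\pi^2/(3|\lambda|)$, protection requires only $\xi_h^2\gg C/|\lambda|$. For terms in the potential this replaces the condition $\xi_h\xi_\chi\gg1$ of Ref.~\cite{Shkerin}, which fails at small $\xi_\chi$. A protective effect of the non--minimal coupling was observed numerically in \cite{Branchina}, for particular operators of dimension six and eight in the model without the dilaton.

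The same estimate controls prescription $II$. Let $\hat\lambda$ be a convex, non--increasing minorant of the coupling of prescription $I$. Assume that it is bounded below and that its logarithmic slope is at most $\bar b$ in magnitude. In prescription $II$ its argument is multiplied by $(1-\xi_hH^2)^{-1/2}$. For $\xi_hH^2\leqslant1/2$ this lowers $\hat\lambda$ by at most $\bar b\,\xi_hH^2$. For larger $H$ it lowers $\hat\lambda$ by at most $\Delta=\hat\lambda\big((2\xi_h)^{-1/2}\big)-\inf\hat\lambda$. Hence (\ref{Minorant}) holds with $C=\xi_h\max(\bar b,2\Delta)$, and the last term in (\ref{UV}) is of order $1/\xi_h$. This is consistent with the close agreement of the two prescriptions in \cite{Shkerin}.

To see what the bounds mean for the life--time, take the parametrization of Ref.~\cite{Esp20} for $m_H=125.09$ GeV and $m_t=173.34$ GeV,
\be
\lambda(H)=-0.0143+\frac{\beta'}2\ln^2\frac H{0.59M_P}\,,\qquad\beta'=5.6\cdot10^{-5}\,.
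\ee
For it, the flat--space SM action obtained in \cite{Esp20} is $B_0\simeq1842$. We let $\hat\lambda$ equal $\lambda$ below the minimum and stay constant above it. In the upper bound we take $p=1$, so that $\langle\lambda\rangle_1=\lambda(\mu)+13\beta'/72$. For $\xi_\chi\to0$, Eqs.~(\ref{Lower}) and (\ref{Upper}) give
\be
\begin{array}{c|ccc}
\xi_h&10^3&10^4&10^5\\\hline
B\in&[2244,\,2259]&[2519,\,2540]&[2952,\,2986]
\end{array}
\ee
By monotonicity, $e^{B-B_0}>10^{174}$ for all $\xi_h\geqslant10^3$. Ref.~\cite{Shkerin}, which treats the running differently, quotes a gain in the life--time of at least $130$ orders of magnitude. The parametrization above is only approximate far below its minimum, so these numbers mainly illustrate the width of the intervals. Any more accurate $\lambda(H)$ can be inserted in the bounds.

Several questions lie outside our analysis. We have not treated bounces without $O(4)$ symmetry, operators containing derivatives or curvature, or the fluctuation determinant. When $h_*$ approaches $M_P/\sqrt{\xi_h}$, the lower bound remains valid, but the upper bound no longer shows it to be accurate.

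\section{Conclusion}

We have shown that the EW vacuum decay exponent of the Higgs--Dilaton theory obeys the closed--form bound (\ref{Lower}), to all orders in gravity. The non--minimal couplings enter this bound only through the scale $\Lambda$. For logarithmic running, large $\xi_h$ and an instability below the inflationary plateau, the Lambert--function formula (\ref{Lambert}) gives $B$ within $12\%$. It interpolates between the Fubini regime, where $B$ depends logarithmically on $\xi_h$, and a Gaussian regime, where $B\propto\xi_h^4$. Planck--suppressed terms in the potential can increase the effective coupling $|\lambda|$ only by $O(\xi_h^{-2})$, however small $\xi_\chi$ is.

\appendix
\section{Existence of the minimizing bounce}

We prove that if some path has finite action, then the infimum of $S$ is attained by a bounce. In this Appendix $V'=dV/d\phi$. In terms of the canonical field, a path solves
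\be\label{Control}
\frac{d\phi}{dE}=\frac{u(E)}{3\sqrt{2K}}\,,\qquad K=E+V(\phi)\,,\qquad\phi(0)=0\,,\qquad u\geqslant0\,,
\ee
up to the first positive zero of $K$. We continue $V$ by reflection. A solution that passes $\theta=\pi/2$ never reaches $K=0$, because it then meets only values of $V$ already met at smaller $E$. So no separate constraint on the range of $\phi$ is needed.

\medskip
\textbf{Compactness.} Take a minimizing sequence $(\phi_n,u_n)$ with end points $E_n\leqslant\max(-V)$, and set $u_n=0$ beyond $E_n$. By (\ref{fbounds}), a subsequence of $u_n$ converges weakly in $L^4$ to some $u\geqslant0$.

As long as $V\geqslant0$ we have $K\geqslant E$, and $E^{-1/2}$ belongs to $L^{4/3}$ near zero. By H\"older's inequality, the $\phi_n$ are equicontinuous on a common interval $[0,E_1]$ and stay in the region $V\geqslant0$ there. A further subsequence thus converges uniformly on $[0,E_1]$ to a solution $\phi$ of (\ref{Control}).

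Continue $\phi$ for as long as $K>0$. On compact intervals with $K>0$, the right--hand side of (\ref{Control}) is Lipschitz in $\phi$, and Gronwall's lemma gives $\phi_n\to\phi$ uniformly. It follows that $K$ must reach zero at some $E_0\leqslant\liminf E_n$, so $\phi$ is a path. By (\ref{Legendre}), $f$ is convex and lower semicontinuous in $u$. Hence $S[\phi]\leqslant\liminf S[\phi_n]$, and $\phi$ is a minimizer.

\medskip
\textbf{Field equations.} Take a compact interval $J\subset(0,E_0)$ on which $u$ does not vanish identically. Vary $u$ on $J$ by bounded functions, supported where $u^2E$ stays away from $3$, while keeping $u\geqslant0$. To first order, $\phi$ changes at the right end of $J$ by
\be
\int_J\frac{P\,\delta u}{3\sqrt{2K}}\,dE\,,\qquad\text{where}\qquad\frac{d\ln P}{dE}=\frac{V'}{2K}\frac{d\phi}{dE}\,,
\ee
and $P=1$ at that end. We minimize with this end value fixed. The multiplier rule gives a constant $\eta$ such that $\partial f/\partial u\geqslant\eta P/(3\sqrt{2K})$ almost everywhere, with equality where $u>0$.

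By (\ref{Legendre}), $\partial f/\partial u=2\pi^2a^3/3$, where $a$ is defined by $a/Y(a,E)=u$. Equality on the set $u>0$ forces $\eta>0$, and the inequality then excludes $u=0$. Thus $2\pi^2a^3\sqrt{2K}=\eta P$ on $J$, and $a$ is positive and continuously differentiable.

Introduce $r$ by $\dot\phi=-\sqrt{2K}$. The equation for $P$ becomes $d(a^3\dot\phi)/dr=a^3V'$, which is the scalar equation. It implies $\dot E=-6K\dot a/a$, whereas (\ref{Control}) gives $\dot E=-6KY/a$. Hence $\dot a=Y$, and all of (\ref{EoM}) holds for $0<E<E_0$.

\medskip
\textbf{Behavior at infinity.} As $E\to0$, both $\phi$ and $\dot\phi$ tend to zero. By uniqueness for (\ref{EoM}), this cannot happen at finite $r$. The quantity $u=(a^{-2}+E/3)^{-1/2}$ increases with $r$. So (\ref{fbounds}) gives $u^4E\leqslant(6/\pi^2)\int_0^Ef\,dE\to0$. Therefore $\dot a\to1$ and $a^4E\to0$.

\medskip
\textbf{Behavior at the center.} Since $\dot a\geqslant1$, the end point $E_0$ is reached at a finite $r$, which we call $r=0$. There $\dot\phi=0$, and $a$ tends to some $a_0\geqslant0$.

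Suppose that $a_0>0$. If $V'$ vanished at $r=0$, uniqueness would make $\phi$ constant. Hence $V'<0$ there. For small $r$ we then have $K\simeq V'^2r^2/2$, and $E_0-E$ is of order $r^3$, while $f$ tends to a positive constant. The stretch between $r$ and $0$ thus contributes an amount of order $K^{3/2}$ to $S$.

Replace this stretch by one with $u=6\sqrt{2K}/|V'|$. Along it $dK/dE=-1$, so it also ends at $K=0$, and it contributes only $O(K^3)$. For small $r$ this contradicts minimality. Therefore $a_0=0$, the center is regular, and the minimizer is a bounce.

\end{document}
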